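# Flux-induced masses and the supertrace rule on arbitrary D-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the quadratic action, bosonic and fermionic, of a D$p$-brane with arbitrary worldvolume flux in an arbitrary type II supergravity background. The background enters only through the open string metric and coupling, one three-form, and one scalar mass matrix. We show that the bulk equations of motion fix the trace of this matrix in such a way that the supertrace of the squared masses vanishes at every point of the brane. No supersymmetry or isometry is assumed. This extends to all D-branes a sum rule known for D3-branes in Poincaré invariant compactifications. For wrapped branes it becomes a sum rule for the full Kaluza-Klein tower, valid for any warping. It also implies that the two leading one-loop divergences cancel on every D-brane.

## 1 Introduction

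Background fluxes are a calculable source of SUSY-breaking for gauge sectors on D-branes, since the soft terms can be read off from the worldvolume action. Cámara, Ibáñez and Uranga [1] did this for D3-branes in type IIB backgrounds with 4d Poincaré invariance (see also [2]). They found that one combination of three-form fluxes fixes the fermion masses, and that the bulk equations fix the trace of the scalar mass matrix.

The sharpest form of this relation is due to Bena, Graña, Kuperstein, Ntokos and Petrini [3]. Using a bulk equation from [4], they showed that the squared masses of bosons and of fermions on a D3-brane at equilibrium have equal sums. They asked whether this extends to other types of branes.

Several ingredients are available beyond D3-branes. Soft terms are known for D7-branes in special backgrounds [5]. The bosonic second variation is known around calibrated branes [6], and the quadratic fermionic action is known in general [7]. Heat kernel expansions have been studied for bosonic branes [8] and for particular supersymmetric probes [9], and the Green-Schwarz string obeys a mass sum rule [10]. We know of no general relation between boson and fermion masses on D-branes other than that of [1,3].

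In this paper we answer the question of [3] for the tree-level masses. Take any classical solution of the Dirac-Born-Infeld (DBI) plus Chern-Simons (CS) action of a D$p$-brane, with any subcritical worldvolume flux. The brane may be curved and time dependent. After gauge fixing there are ten bosons, a pair of ghosts and a sixteen-component Majorana-Weyl fermion. Each has a second order operator which can be written uniquely as $-D^2+\mathcal M^2$, with $D$ a connection. We prove that

$$\mathrm{Str}\,\mathcal M^2\equiv \mathrm{tr}\,\mathcal M_B^2-2\mathcal M_{gh}^2-\tfrac12\,\mathrm{tr}\,\mathcal M_F^2=0 \tag{1.1}$$

at every point of the brane near which the background solves the type II field equations.

Our tools are the description of D-branes in generalized geometry [11] and the flux formulation of supergravity [12,13]. Combining them in a frame adapted to the brane lets us treat all $p$ and all worldvolume fluxes at once.

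Section 2 derives the quadratic action. Section 3 imposes the bulk equations, proves (1.1) and gives examples. Section 4 treats wrapped branes, and section 5 contains final comments. Conventions and the standard results we use are collected in appendix A.

## 2 Soft terms on a general D$p$-brane

### 2.1 General strategy

We work in the string frame and set the tension to one. The bosonic action is $-U$, with

$$U=\int_\Sigma\mu-\int_\Sigma C\wedge e^{\mathcal F},\qquad \mu=e^{-\Phi}\sqrt{-\det(g+\mathcal F)}\equiv e^{-\sigma}\sqrt{-\det G}. \tag{2.1}$$

Here $d\mathcal F=H|_\Sigma$, and $G=g-\mathcal Fg^{-1}\mathcal F$ and $e^\sigma$ are the open string metric and coupling [14]. We assume that $G$ and the induced metric are Lorentzian.

Let $e_a$, $a=0,\dots,p$, be a $G$-orthonormal frame on $\Sigma$, and let $n_i$ be an orthonormal normal frame. Write $A=(a,i)$. Repeated frame indices, traces and transposes are always taken with $\eta_{AB}$. Define

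$$v_A=(e_a,\,0),\qquad w_A=(g^{-1}\iota_{e_a}\mathcal F,\ n_i).$$

Then $u_A=v_A+w_A$ and $\bar u_A=v_A-w_A$ are two orthonormal frames of spacetime along $\Sigma$. We extend both to orthonormal frames near $\Sigma$, which also extends $v_A$ and $w_A$. The sections

$$\ell_A=v_A+g\,w_A,\qquad k_A=w_A+g\,v_A \tag{2.2}$$

of $T\oplus T^*$ obey $\langle\ell_A,k_B\rangle=\eta_{AB}$ and $\langle\ell_A,\ell_B\rangle=\langle k_A,k_B\rangle=0$. They are orthonormal for the generalized metric $\mathcal H=g\oplus g^{-1}$. On $\Sigma$ the $\ell_A$ span the generalized tangent bundle of the brane.

We write $\partial_A$ and $\tilde\partial_A$ for the derivatives along $v_A$ and $w_A$. The NSNS background is encoded in

$$\begin{aligned}
h_{ABC}&=\langle[\ell_A,\ell_B],\ell_C\rangle, & f_{ABC}&=\langle[\ell_A,\ell_B],k_C\rangle, & x_A&=\mathrm{div}\,v_A,\\
r_{ABC}&=\langle[k_A,k_B],k_C\rangle, & q_{ABC}&=\langle[k_A,k_B],\ell_C\rangle, & y_A&=\mathrm{div}\,w_A.
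\end{aligned}\tag{2.3}$$

Divergences refer to the density $\omega=e^{-2\Phi}\sqrt{-g}$. We also set $t_A=f_{ABB}$ and $s_A=q_{ABB}$.

Three simplifications occur on $\Sigma$.

* The flux $h$ is the contraction of $d\mathcal F-H$ with three $v_A$, so $h=0$.
* The vector part of $[\ell_A,\ell_B]$ is $[v_A,v_B]$. Hence $f_{abc}$ are the structure functions of the $e_a$, and $f_{iBc}=0$.
* We may change the extension by $\delta\ell_A=\beta_{AB}k_B$, $\delta k_A=\beta_{AB}\ell_B$, with $\beta$ antisymmetric and zero on $\Sigma$. This shifts $f_{ABi}$ by $\tilde\partial_i\beta_{AB}$, and we use it to set $f_{ABi}=0$.

So the only nonzero components of $f$ on $\Sigma$ are $f_{abc}$. In particular $t_i=0$ and $t_a=-\nabla\cdot e_a$, where $\nabla$ is the Levi-Civita connection of $G$.

For a polyform $\Psi$, define the scalar $[\Psi]$ by $(\Psi\wedge e^{\mathcal F})|_\Sigma=\mu\,[\Psi]$, keeping the top degree. It satisfies $[\ell_A\cdot\Psi]=0$, and appendix A extends it off $\Sigma$. The components of the RR polyform $F$ are

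$$\Pi_{A_1\dots A_j}=[\,k_{A_1}\cdots k_{A_j}\cdot F\,],\qquad j\ \text{odd}. \tag{2.4}$$

The results will depend on the combinations

$$K_A=\tfrac12(y_A+s_A),\qquad Z_A=K_A-\Pi_A,\qquad T_{ABC}=r_{ABC}-\Pi_{ABC}. \tag{2.5}$$

### 2.2 The bosonic terms

A section $W=V+\alpha$ of $T\oplus T^*$ generates a family of branes, with $\dot X=V$ and $\dot{\mathcal F}=X^*(d\alpha+\iota_VH)$. Equivalently, we keep the brane fixed and act on the background with the generalized Lie derivative $\mathcal L_W$.

For a fixed brane, $\mu$ depends on the background as [11]

$$\mu\ \propto\ \omega^{1/2}\,|\det\mathcal H(\ell_A,\ell_B)|^{1/4}. \tag{2.6}$$

Indeed, in adapted coordinates the determinant in (2.6) is proportional to $\det G\,\det g^{ij}$. Moreover $\det g_{10}=\det g_\Sigma/\det g^{ij}$ and $\det G\det g_\Sigma=\det(g+\mathcal F)^2$. It follows that

$$(\ln\mu)^{\cdot}=\tfrac12\,\mathrm{div}\,V-\tfrac12\langle[W,\ell_A],k_A\rangle. \tag{2.7}$$

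The choice $W=\ell_A$ is a reparametrization along $v_A$. In this case (2.7) says that $\frac12(x_A-t_A)$ is the divergence of $v_A$ with respect to $\mu$. Therefore, on $\Sigma$,

$$x_i=0,\qquad x_a=-t_a-2\partial_a\sigma. \tag{2.8}$$

The remaining fluctuations are $W=\phi_Ak_A$. Up to a reparametrization, $\phi_i$ is the normal displacement and $\phi_a$ is the gauge field fluctuation in the frame $e_a$. The Leibniz rules (A.2) give

$$[W,\ell_A]=P_{AB}\ell_B-\phi_{AB}k_B,\qquad [W,k_A]=N_{AB}\ell_B-P_{BA}k_B, \tag{2.9}$$

where

$$P_{AB}=\tilde\partial_B\phi_A-\phi_Cq_{CBA},\qquad N_{AB}=r_{ABC}\phi_C,\qquad \phi_{AB}=\partial_A\phi_B-\partial_B\phi_A-f_{ABC}\phi_C.$$

Then (2.7) becomes $(\ln\mu)^{\cdot}=\frac12(\mathrm{div}\,V-\mathrm{tr}\,P)=\phi_AK_A$.

To go to second order, let $\Lambda$ be the $20\times20$ matrix in (2.9) and let $S=\Lambda+\Lambda^T$. In our frame

$$\dot{\mathcal H}=-S,\qquad \ddot{\mathcal H}=-V(S)+\Lambda S+S\Lambda^T.$$

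The $\ell\ell$ block of $S$ is $P+P^T$, and its $k\ell$ block is $\phi_{AB}+N_{AB}$. Taking traces over the $\ell\ell$ block,

$$\mathrm{tr}\,\ddot{\mathcal H}=-2V(\mathrm{tr}P)+\mathrm{tr}(P+P^T)^2+2\phi_{AB}(\phi_{AB}+N_{AB}),\qquad \mathrm{tr}\,(\dot{\mathcal H}_{\ell\ell})^2=\mathrm{tr}(P+P^T)^2.$$

The terms quadratic in $P$ cancel in the second derivative of the logarithm of (2.6). We obtain

$$\ddot\mu/\mu=(\phi_AK_A)^2+V(\phi_AK_A)+\tfrac12\phi_{AB}\phi_{AB}+\tfrac12r_{ABC}\phi_{AB}\phi_C. \tag{2.10}$$

For the CS term we use $\mathcal L_WC=W\cdot F+d_H(W\cdot C)$. Its first variation is $\int\mu\,[W\cdot F]=\int\mu\,\phi_A\Pi_A$, and its second variation is $\int\mu\,[\mathcal L_W(W\cdot F)]$.

On spinor components, $\mathcal L_W$ equals $V+\frac12\mathrm{div}\,V$ plus the spin representative of (2.9). The latter is

$$P_{AB}\,\ell_Bk_A-\tfrac12\mathrm{tr}P+\tfrac12\phi_{AB}\,k_Ak_B+\tfrac12N_{AB}\,\ell_B\ell_A.$$

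Terms with an $\ell$ on the left drop out of $[\ \cdot\ ]$, so

$$[\mathcal L_W(W\cdot F)]=V(\phi_A\Pi_A)+(\phi_AK_A)(\phi_B\Pi_B)+\tfrac12\Pi_{ABC}\phi_{AB}\phi_C. \tag{2.11}$$

Thus $\dot U=\int\mu\,\phi_AZ_A$, and the brane equation of motion is $Z_A=0$ on $\Sigma$. On a solution, subtracting (2.11) from (2.10) gives

$$\ddot U=\int_\Sigma\mu\left(\tfrac12\phi_{AB}\phi_{AB}+\tfrac12T_{ABC}\phi_{AB}\phi_C+\phi_A\phi_B\,\tilde\partial_AZ_B\right). \tag{2.12}$$

On $\Sigma$ we have $\phi_{ab}=\nabla_a\phi_b-\nabla_b\phi_a$, $\phi_{ai}=\partial_a\phi_i$ and $\phi_{ij}=0$. We let $\nabla$ act trivially on the indices $i$. The normal connection is contained in $T_{aij}$.

### 2.3 The fermionic terms

We start from the κ-symmetric action of Martucci, Rosseel, Van den Bleeken and Van Proeyen [7], their eqs. (17) and (30). The RR terms are written in democratic form as in [15]. In the gauge $\theta_2=0$ the action is $\frac12\int\mu\,\bar\theta\,\mathcal O_1\theta$, with

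$$\mathcal O_1=(M^{-1})^{\alpha\beta}\Gamma_\alpha\nabla^+_\beta-\tfrac12\Gamma^m\partial_m\Phi-\tfrac1{24}H_{mnp}\Gamma^{mnp}-\check\Gamma^{-1}\Big[(M^{-1})^{\alpha\beta}\Gamma_\beta\,\Xi_\alpha-\tfrac12\Gamma^m\Xi_m\Big]. \tag{2.13}$$

Here $M=g+\mathcal F$, and $\check\Gamma$ is the off-diagonal block of the κ-symmetry matrix. Further,

$$\nabla^+_m=\nabla^{(10)}_m+\tfrac18H_{mnp}\Gamma^{np},\qquad \Xi_m=\pm\tfrac1{16}e^\Phi\,\mathsf F^{\rm rev}\,\Gamma_m,$$

where $\mathsf F$ is the Clifford image of $F$ and "rev" reverses the order of gamma matrices. Overall signs of the RR term will be fixed below by κ-symmetry.

Set $\gamma_A=\Gamma(u_A)$ and $E_A^\pm=\ell_A\pm k_A$. As a spacetime tensor,

$$M^{-1}=u_A\otimes v_A=\tfrac12u_A\otimes(u_A+\bar u_A).$$

Using (A.3), the NSNS part of (2.13) therefore splits into

$$\begin{aligned}
\tfrac12\gamma_A\nabla^+_{u_A}-\tfrac12\Gamma^m\partial_m\Phi-\tfrac1{24}H_{mnp}\Gamma^{mnp}&=\tfrac12\gamma_A(\partial_A+\tilde\partial_A)+\tfrac14(x_A+y_A)\gamma_A-\tfrac1{48}\langle[E^+_A,E^+_B],E^+_C\rangle\gamma_{ABC},\\
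\tfrac12\gamma_A\nabla^+_{\bar u_A}&=\tfrac12\gamma_A(\partial_A-\tilde\partial_A)-\tfrac1{16}\langle[E^-_A,E^+_B],E^+_C\rangle\gamma_A\gamma_{BC}.
\end{aligned}$$

The totally antisymmetric parts of the two brackets are those of $h+3f+3q+r$ and $h+f-q-r$. The second line also has a one-form part, $\frac14(s_A-t_A)\gamma_A$. On $\Sigma$ the sum is

$$\gamma_a\partial_a+\tfrac14(x_A-t_A)\gamma_A+\tfrac12K_A\gamma_A+\left(\tfrac1{24}r_{ABC}-\tfrac18f_{ABC}\right)\gamma_{ABC}.$$

Now use (2.8) and $\gamma_a\nabla_a=\gamma_a\partial_a-\frac12t_a\gamma_a-\frac18f_{abc}\gamma_{abc}$. The NSNS part becomes

$$\gamma_a\left(\nabla_a-\tfrac12\partial_a\sigma\right)+\tfrac12K_A\gamma_A+\tfrac1{24}r_{ABC}\gamma_{ABC}.$$

The square bracket in (2.13) equals $\frac12\Gamma(\bar u_A)\,\Xi(u_A)$. By (A.6) and (A.7), the RR term is then

$$\pm\tfrac1{32}\,\gamma_A\Big(\sum_j\tfrac1{j!}\Pi_{B_1\dots B_j}\gamma_{B_1\dots B_j}\Big)\gamma_A.$$

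The contraction over $A$ multiplies ranks $1,3,5$ by $-8,-4,0$. By self-duality, ranks 9 and 7 duplicate ranks 1 and 3 on the chiral spinor. Hence, for a sign $\varepsilon$ independent of the background,

$$\mathcal O_1=\gamma_a\left(\nabla_a-\tfrac12\partial_a\sigma\right)+\tfrac12(K_A-\varepsilon\Pi_A)\gamma_A+\tfrac1{24}(r_{ABC}-\varepsilon\Pi_{ABC})\gamma_{ABC}.$$

To find $\varepsilon$, repeat the computation in the gauge $\theta_1=0$, identifying the two spinor bundles by $\check\Gamma$. This reverses $H$ and $\mathcal F$ and exchanges $u$ with $\bar u$, so $K\to-K$ and $r\to r$. It also replaces the RR bispinor by its reverse, which flips the relative sign of ranks 1 and 3. With another sign $\varepsilon'$,

$$\mathcal O_2=\gamma_a\left(\nabla_a-\tfrac12\partial_a\sigma\right)-\tfrac12(K_A-\varepsilon'\Pi_A)\gamma_A+\tfrac1{24}(r_{ABC}-\varepsilon'\Pi_{ABC})\gamma_{ABC}.$$

The two gauges differ by a κ-transformation. Under it the fermionic action varies by a term with kernel $\mathcal O_1-\mathcal O_2$, while the bosonic action varies by a term linear in $Z_A$. These variations cancel. Since $\Pi_A$ and $\Pi_{ABC}$ are arbitrary at a point, this forces $\varepsilon=\varepsilon'=1$.

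The $\partial_a\sigma$ term drops out of the Majorana bilinear. On a solution, the complete quadratic Lagrangian is therefore

$$\boxed{\ \mathcal L=-\mu\Big[\tfrac14\phi_{AB}\phi_{AB}+\tfrac14T_{ABC}\phi_{AB}\phi_C+\tfrac12\phi_A\phi_B\,\tilde\partial_AZ_B-\tfrac12\bar\theta\big(\gamma_a\nabla_a+\tfrac1{24}T_{ABC}\gamma_{ABC}\big)\theta\Big]\ } \tag{2.14}$$

This is our first result. A single three-form gives the fermion masses and all first order bosonic couplings, including the mixing between scalars and gauge field.

## 3 Equations of motion and the supertrace

### 3.1 The bulk equations in the frame of the brane

We need three scalar components of the bulk equations. Abbreviate $f^2=f_{ABC}f_{ABC}$, $ff'=f_{ABC}f_{ACB}$, $rf=r_{ABC}f_{ABC}$, and so on.

**Dilaton equation.** Varying $\omega$ at fixed $\mathcal H$ gives $\mathcal R=0$. By (A.4),

$$\mathcal R=-2\partial_Ax_A-x^2-2\tilde\partial_Ay_A-y^2-\tfrac14(f^2+q^2)-\tfrac12(ff'+qq')-\tfrac1{12}(h^2+r^2)+\tfrac12(hq+rf). \tag{3.1}$$

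**Metric and $B$-field equation.** Vary $\mathcal H$ by $\ell_A\to e^\lambda\ell_A$, $k_A\to e^{-\lambda}k_A$, at fixed $\omega$ and $F$. By (A.2),

$$\delta h=3\lambda h,\qquad \delta f_{ABC}=\lambda f_{ABC}+\eta_{BC}\partial_A\lambda-\eta_{AC}\partial_B\lambda,\qquad \delta x_A=\lambda x_A+\partial_A\lambda.$$

The variations of $r,q,y$ follow by $\lambda\to-\lambda$ and $\partial\to\tilde\partial$.

Under the integral, $-2\partial_Ax_A-x^2$ may be replaced by $x^2$, whose variation is equivalent to $-2\lambda\,\partial_Ax_A$. The terms $-\frac14f^2-\frac12ff'$ vary into

$$-\lambda\left(\tfrac12f^2+ff'\right)-2t_A\partial_A\lambda,$$

and the last piece is equivalent to $2\lambda(\partial_A+x_A)t_A$. The $y$ and $q$ terms work in the same way. Thus $\delta\int\omega\mathcal R=\int\omega\lambda\,\mathcal E$, with

$$\begin{aligned}\mathcal E={}&2\partial_A(t_A-x_A)+2x_At_A-\tfrac12f^2-ff'-\tfrac12h^2+hq\\&-2\tilde\partial_A(s_A-y_A)-2y_As_A+\tfrac12q^2+qq'+\tfrac12r^2-rf.\end{aligned}\tag{3.2}$$

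By (A.8), the RR pseudo-action is $\frac14\int\omega\sum_j|\Pi_j|^2$. The rescaling acts on spinors through $\frac12\lambda(\ell_Ak_A-k_A\ell_A)$, so $\delta\Pi_j=(5-j)\lambda\,\Pi_j$. We impose self-duality, $|\Pi_{10-j}|^2=-|\Pi_j|^2$, after varying. The field equation is

$$\mathcal E_{\rm tot}\equiv\mathcal E+4\Pi_A\Pi_A+\tfrac13\Pi_{ABC}\Pi_{ABC}=0. \tag{3.3}$$

**RR equation.** The self-duality operator $\mathcal S$ exchanges $\ell_A$ and $k_A$. Consider the component $[\mathcal S\,d_HF]$, with $d_H$ written as in (A.5). Terms with a $k$ on the left drop out. The antisymmetrized product $\ell_A\ell_Bk_C$ equals

$$k_C\ell_A\ell_B-\tfrac12\eta_{AC}\ell_B+\tfrac12\eta_{BC}\ell_A,$$

so the $q$ term leaves $-\frac12s_A\ell_A$. Using $\mathcal SF=\pm F$ and $\frac12(y_A-s_A)=y_A-K_A$, we find

$$\mathcal B\equiv(\tilde\partial_A+y_A-K_A)\Pi_A-\tfrac16r_{ABC}\Pi_{ABC}=0. \tag{3.4}$$

Now form $\frac14\mathcal E+\frac12\mathcal R$ on $\Sigma$, where $h=0$. The terms $q^2$, $qq'$ and $rf$ cancel, leaving

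$$\tfrac12\partial_At_A-\tfrac32\partial_Ax_A+\tfrac12x_A(t_A-x_A)-\tfrac14f^2-\tfrac12ff'-(\tilde\partial_A+y_A)K_A+\tfrac1{12}r^2.$$

The scalar curvature of $G$ is $R=2\partial_at_a-t^2-\frac14f^2-\frac12ff'$, and $\Box\sigma=(\partial_a-t_a)\partial_a\sigma$. Substituting (2.8), the first five terms add up to

$$I\equiv R+3\Box\sigma-2(\partial\sigma)^2. \tag{3.5}$$

The RR terms in (3.3) and (3.4) turn $K$ into $Z$ and complete $r^2$ to a square:

$$\tfrac14\mathcal E_{\rm tot}+\tfrac12\mathcal R+\mathcal B=I+\tfrac1{12}T_{ABC}T_{ABC}-(\tilde\partial_A+y_A+\Pi_A)Z_A. \tag{3.6}$$

The left side vanishes by the bulk equations, and $Z_A=0$ on a brane solution. The trace of the scalar mass matrix in (2.14) is therefore

$$\boxed{\ \tilde\partial_AZ_A=R+3\Box\sigma-2(\partial\sigma)^2+\tfrac1{12}T_{ABC}T_{ABC}\ } \tag{3.7}$$

This generalizes the equation of [4] for the Laplacian of the D3-brane potential.

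### 3.2 The supertrace

Add the Feynman gauge term $\int\mu\,\big(e^\sigma\nabla_a(e^{-\sigma}\phi_a)\big)^2$ to (2.12). After integration by parts the quadratic form is

$$\int\mu\left[(\nabla_a\phi_B)^2+T_{aBC}(\nabla_a\phi_B)\phi_C+(R_{ab}+\nabla_a\nabla_b\sigma)\phi_a\phi_b+\phi_A\phi_B\,\tilde\partial_AZ_B\right].$$

Complete the square with $D_a\phi_B=\nabla_a\phi_B+\frac12T_{aBC}\phi_C$, and absorb $e^{-\sigma/2}$ into all fields. The ghost operator $-e^\sigma\nabla_a e^{-\sigma}\nabla_a$ is treated in the same way. This gives

$$\begin{aligned}\mathcal M^2_{gh}&=\tfrac14(\partial\sigma)^2-\tfrac12\Box\sigma,\\ \mathrm{tr}\,\mathcal M_B^2&=10\,\mathcal M^2_{gh}+R+\Box\sigma+\tilde\partial_AZ_A-\tfrac14T_{aBC}T_{aBC}.\end{aligned}\tag{3.8}$$

The rescaled Dirac operator is $\gamma_a\nabla_a+Y$, with $Y=\frac1{24}T_{ABC}\gamma_{ABC}$. Define $\Omega_a=\frac12\{\gamma_a,Y\}=\frac18T_{aBC}\gamma_{BC}$. Minus the square of the Dirac operator is $-(\nabla+\Omega)^2+\mathcal M_F^2$, where

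$$\mathcal M_F^2=\tfrac14R+\Omega_a\Omega_a-Y^2+\nabla_a\Omega_a-\gamma_a\nabla_aY.$$

The last two terms are traceless. On sixteen components,

$$\mathrm{tr}\,\Omega_a\Omega_a=-\tfrac12T_{aBC}T_{aBC},\qquad \mathrm{tr}\,Y^2=-\tfrac16T_{ABC}T_{ABC}.$$

Hence

$$\tfrac12\mathrm{tr}\,\mathcal M_F^2=2R+\tfrac1{12}T_{ABC}T_{ABC}-\tfrac14T_{aBC}T_{aBC}. \tag{3.9}$$

Combining (3.8) and (3.9), the terms $T_{aBC}T_{aBC}$ cancel:

$$\mathrm{Str}\,\mathcal M^2=\tilde\partial_AZ_A-I-\tfrac1{12}T_{ABC}T_{ABC}. \tag{3.10}$$

This vanishes by (3.7), which proves (1.1).

The first two heat kernel coefficients of $-D^2+\mathcal M^2$ are $\mathrm{tr}\,1$ and $\mathrm{tr}(\frac16R-\mathcal M^2)$ [16]. Since $10-2-\frac{16}2=0$, both cancel between bosons, ghosts and fermions. With a proper time cutoff $\Lambda_{UV}$, the one-loop worldvolume action thus has no local divergence of order $\Lambda_{UV}^{p+1}$ or $\Lambda_{UV}^{p-1}$ (the latter is a logarithm for $p=1$). For D1- and D2-branes without boundary these are the only ultraviolet divergences.

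### 3.3 Examples

**a) D3-branes.** In the setting of [1], $R=0$ and $\sigma$ is constant along the brane. Only $T_{ijk}$ is nonzero, and it is proportional to $\mathrm{Re}(*_6G_3-iG_3)$. Then (1.1) reads

$$m_1^2+m_2^2+m_3^2=\mathrm{Tr}\,M_{\rm ferm}M_{\rm ferm}^\dagger,$$

which is the rule of [3]. The formula in [1] has an additional term mixing imaginary self-dual and anti-self-dual fluxes, which is absent here. It originates in a dilaton Hessian retained in the Einstein frame scalar masses, although the D3-brane tension in that frame is independent of the dilaton.

**b) Branes in $AdS_5\times S^5$.** Take unit radius and a totally geodesic brane $AdS_m\times S^l$ with $\mathcal F=0$ and $m-l=0,\pm2$. The area functional gives $5-m$ scalars of squared mass $m$, and $5-l$ scalars of squared mass $-l$. Also $R=l(l-1)-m(m-1)$. Hence

$$\tilde\partial_AZ_A-R=4(m-l).$$

On the other hand $r=0$, and $e^\Phi F_5$ is four times the sum of the two volume forms. For $m-l=\pm2$ this gives one component $|\Pi_{ABC}|=4$, spacelike for the upper sign and timelike for the lower. Thus $\frac1{12}T_{ABC}T_{ABC}=\pm8$. For the non-supersymmetric branes with $m=l$, it gives $T=0$. All cases agree with (3.7).

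**c) Magnetized branes.** Consider the D4-brane of [17], which wraps an $S^2$ with flux in the NS5-brane throat and extends along the linear dilaton. For unit $S^3$ radius, $R=2$, $(\partial\sigma)^2=1$ and $\Box\sigma=0$.

Let $\delta$ be the displacement in $S^3$ and $b$ the magnetic fluctuation. The quadratic energy computed in [17] is $(\nabla\delta)^2+2\delta^2+4\delta\,b+b^2$. Comparing with (2.12) gives $\tilde\partial_AZ_A=2$ and one component $|T_{abi}|=2$. Then (3.7) reads $2=2-2+2$.

## 4 Wrapped branes and the Kaluza-Klein tower

In a warped compactification, 4d masses are eigenvalues of operators built with the unwarped metric. We therefore need the behaviour of (1.1) under $G=e^{2\chi}\hat G$. Set $n=p+1$ and

$$\hat\phi_A=e^\chi\phi_A,\qquad \hat T=e^\chi T,\qquad \hat\sigma=\sigma-(n-4)\chi.$$

In terms of hatted quantities (2.12) keeps its form, with two changes. The matrix $\tilde\partial_AZ_B$ is multiplied by $e^{2\chi}$, and $\partial_a\phi_i$ becomes $(\hat\partial_a-\hat\partial_a\chi)\hat\phi_i$.

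In the $T$ term, the second change adds a traceless mass matrix. In the kinetic term, it gives each of the $10-n$ scalars an extra squared mass

$$J=\hat\Box\chi-\hat\partial\hat\sigma\cdot\hat\partial\chi+(\hat\partial\chi)^2.$$

The Dirac operator is Weyl covariant. Fixing the Feynman gauge with $\hat G$ and $\hat\sigma$, the computation of section 3.2 gives

$$\mathrm{Str}\,\hat{\mathcal M}^2=e^{2\chi}\left(\tilde\partial_AZ_A-\tfrac1{12}T_{ABC}T_{ABC}\right)-\hat I+(10-n)J.$$

The standard transformation laws are

$$e^{2\chi}R=\hat R-2(n-1)\hat\Box\chi-(n-1)(n-2)(\hat\partial\chi)^2,\qquad e^{2\chi}\Box\sigma=\hat\Box\sigma+(n-2)\,\hat\partial\chi\cdot\hat\partial\sigma.$$

Inserted in (3.5), they yield $e^{2\chi}I=\hat I-(10-n)J$. Therefore

$$\mathrm{Str}\,\hat{\mathcal M}^2=e^{2\chi}\,\mathrm{Str}\,\mathcal M^2=0. \tag{4.1}$$

Now let $\Sigma=\mathbb R^{1,3}\times\mathcal C$, where $\mathcal C$ is compact, has no boundary and meets no other source. Assume that brane and background are 4d Poincaré invariant, and choose $\hat G=\eta+\hat G_{\mathcal C}$. Each fluctuation operator is then $-\Box_4$ plus a self-adjoint Laplace type operator on $\mathcal C$.

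The four $\hat\phi_\mu$ have the same internal operator as the ghosts, so two polarizations survive. The other six bosons give the 4d scalars and the longitudinal polarizations of massive vectors. Thus the weights in (1.1) count physical states.

Apply the heat kernel expansion on $\mathcal C$ and use (4.1). Summing over all 4d states,

$$\sum_{\rm bosons}e^{-\tau m^2}-\sum_{\rm fermions}e^{-\tau m^2}=O\big(\tau^{(7-p)/2}\big),\qquad\tau\to0. \tag{4.2}$$

Each sum separately scales as $\tau^{(3-p)/2}$, so two orders cancel. For $p=3$ this is again the rule of [3]. For $p>3$ it holds for any warping, any fluxes and any cycle solving the brane equations.

## 5 Final comments

We have shown that the supertrace rule of D3-brane soft terms holds on every D-brane. It follows from the quadratic action (2.14) and the identity (3.6), which relates its mass matrix to three bulk field equations.

The cancellation does not extend to the next order in general. For example, a D3-brane at equilibrium between two distant antibranes [1] has massless fermions and a nonzero traceless scalar mass matrix, so $\mathrm{Str}\,\mathcal M^4>0$.

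Our derivation concerns a single probe brane, described by the DBI+CS action in two-derivative supergravity. It does not cover $\alpha'$ corrections, non-abelian trilinear couplings, or points where the brane meets other sources. For wrapped branes, (4.2) constrains the whole Kaluza-Klein tower and does not by itself imply a sum rule for the light modes alone.

## A Conventions

The metric is mostly plus. The RR polyform obeys $F=d_HC$, with $d_H=d+H\wedge$, and is self-dual. The bulk equations follow from the pseudo-action

$$\int\omega\,\mathcal R-\tfrac14\int\sqrt{-g}\,\sum_j|F_j|^2,\qquad \mathcal R=R_{10}+4\nabla^2\Phi-4(\partial\Phi)^2-\tfrac1{12}H^2,$$

where $|F_j|^2$ includes a factor $1/j!$. The generalized metric and $\omega$ are varied at fixed $F$, regarded as a spinor of $T\oplus T^*$ [13].

**Brackets.** On $T\oplus T^*$,

$$\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X),\qquad [X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-\iota_Y(d\alpha+\iota_XH). \tag{A.1}$$

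Sections act on polyforms by $(X+\alpha)\cdot\Psi=\iota_X\Psi+\alpha\wedge\Psi$, and $\mathcal L_W=\{d_H,W\cdot\}$. For sections $W,W'$ with vector parts $V,V'$ and a function $\varphi$,

$$[W,\varphi W']=\varphi[W,W']+V(\varphi)W',\qquad [\varphi W,W']=\varphi[W,W']-V'(\varphi)W+\langle W,W'\rangle\,d\varphi. \tag{A.2}$$

Let $c_{ABC}=g([u_A,u_B],u_C)$. Direct substitution in (A.1), with the Koszul formula for the first identity, gives

$$\begin{aligned}\langle[E^-_A,E^+_B],E^+_C\rangle&=2g(\nabla^+_{\bar u_A}u_B,u_C),\\ \langle[E^+_A,E^+_B],E^+_C\rangle&=3c_{[ABC]}-H_{ABC}.\end{aligned}\tag{A.3}$$

**Flux formulation.** Write $E_{\mathsf A}=(\ell_A,k_A)$, with derivatives $D_{\mathsf A}=(\partial_A,\tilde\partial_A)$ and divergences $z_{\mathsf A}=(x_A,y_A)$. The fluxes $\mathsf f_{\mathsf{ABC}}=\langle[E_{\mathsf A},E_{\mathsf B}],E_{\mathsf C}\rangle$ are totally antisymmetric. Indices are raised with the pairing $\eta_{\mathsf{AB}}=\langle E_{\mathsf A},E_{\mathsf B}\rangle$.

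We use two known results [12,13]. The first is eq. (2.18) of Geissbühler et al., whose remaining terms vanish in supergravity:

$$\mathcal R=-\mathcal H^{\mathsf{AB}}(2D_{\mathsf A}z_{\mathsf B}+z_{\mathsf A}z_{\mathsf B})+\mathsf f_{\mathsf{ABC}}\mathsf f_{\mathsf{DEF}}\left(\tfrac14\mathcal H^{\mathsf{AD}}\eta^{\mathsf{BE}}\eta^{\mathsf{CF}}-\tfrac1{12}\mathcal H^{\mathsf{AD}}\mathcal H^{\mathsf{BE}}\mathcal H^{\mathsf{CF}}\right). \tag{A.4}$$

The second is the form of $d_H$ on the components $[k\cdots k\cdot\Psi]$ of a polyform:

$$d_H=E^{\mathsf A}\left(D_{\mathsf A}+\tfrac12z_{\mathsf A}\right)-\tfrac16\mathsf f_{\mathsf{ABC}}E^{[\mathsf A}E^{\mathsf B}E^{\mathsf C]}. \tag{A.5}$$

**Bispinors.** Identify a polyform $\Psi$ with its Clifford image. Then $E_A^+$ acts as $\Psi\mapsto\gamma_A\Psi$, and $E_A^-$ acts as $\Psi\mapsto-(-1)^{\deg\Psi}\Psi\,\Gamma(\bar u_A)$. The matrix $\check\Gamma$, given in eq. (28) of [7], obeys

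$$\check\Gamma\gamma_A=(-1)^p\,\Gamma(\bar u_A)\check\Gamma,\qquad\check\Gamma^{\rm rev}=-\check\Gamma^{-1}. \tag{A.6}$$

These relations extend it off $\Sigma$.

By (A.6), the scalar part of $e^\Phi\Psi\check\Gamma$ vanishes on every $\ell_A\cdot\Psi$. A linear functional with this property is unique up to scale. Evaluating it on the volume form of $\Sigma$ shows that it equals $\pm[\Psi]$, and we use this to define $[\Psi]$ off $\Sigma$.

For distinct indices, each $k_A$ in (2.4) may be replaced by $E^+_A$. This gives

$$e^\Phi\,\check\Gamma^{-1}\mathsf F^{\rm rev}=\pm\sum_j\tfrac1{j!}\Pi_{A_1\dots A_j}\gamma_{A_1\dots A_j}. \tag{A.7}$$

Multiplying (A.7) by its reverse and taking the scalar part,

$$\sum_j|\Pi_j|^2=-e^{2\Phi}\sum_j|F_j|^2. \tag{A.8}$$

Finally, self-duality is $\mathcal SF=\pm F$, where $\mathcal S$ is right multiplication by the chirality matrix. It commutes with $E^+_A$ and anticommutes with $E^-_A$, so it exchanges $\ell_A$ and $k_A$. By (A.7), self-duality makes $\Pi_{10-j}$ Hodge dual to $\pm\Pi_j$.
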